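\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[A surface with $p_g=0$, $K^2=2$ and $\pi_1=\mathbb{Z}/4\mathbb{Z}$]{An elementary construction of a surface of general type with $p_g=0$, $K^2=2$ and $\pi_1=\mathbb{Z}/4\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J29; Secondary 14F35, 14M10}
\keywords{Numerical Campedelli surface, fundamental group, complete intersection}

\begin{abstract}
We give a short proof that there is a minimal complex surface of general type with $p_g=0$, $K^2=2$ and $H_1=\pi_1^{\mathrm{alg}}=\mathbb{Z}/4\mathbb{Z}$. The surface is the resolved quotient of an explicit nodal complete intersection in $(\mathbb{P}^1)^4$ by a group of order $16$, and its topological fundamental group is also $\mathbb{Z}/4\mathbb{Z}$. All computations are done by hand.
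\end{abstract}

\maketitle

\section{Introduction}

Surfaces of general type with $p_g=0$ are far from classified, and a basic question about them is which fundamental groups occur; see the survey \cite{BCP}. In this paper we give an elementary construction of such a surface with $K^2=2$ and fundamental group $\mathbb{Z}/4\mathbb{Z}$.

A minimal complex surface of general type with $p_g=0$ and $K^2=2$ is called a \emph{numerical Campedelli surface}. By work of Reid and Xiao its algebraic fundamental group has order at most $9$; cf.\ \cite{BCP}. After Neves and Papadakis \cite{NPa} realized $\mathbb{Z}/6\mathbb{Z}$, the only undecided group was $\mathbb{Z}/4\mathbb{Z}$.

We know of two constructions for this last case. H.~Park, J.~Park and D.~Shin \cite{PPS} contract chains of rational curves on a blown-up Enriques surface and take a $\mathbb{Q}$-Gorenstein smoothing. They prove the vanishing of an obstruction space, compute $H_1$ by following explicit cycles in a blown-up K3 surface, and deduce $\pi_1^{\mathrm{alg}}$ from the results of Reid and Xiao. Frapporti \cite{Fra} divides the product of a curve of genus $5$ with itself by a group of order $64$. He obtains $\pi_1=\mathbb{Z}/4\mathbb{Z}$ from a presentation of an infinite group, with the help of MAGMA.

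We give a new proof of the theorem of \cite{PPS}, in the stronger form obtained in \cite{Fra}.

\begin{maintheorem}
There is a minimal complex surface $X$ of general type with $p_g=0$, $K^2=2$ and $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$. In particular both $H_1(X;\mathbb{Z})$ and $\pi_1^{\mathrm{alg}}(X)$ are $\mathbb{Z}/4\mathbb{Z}$.
\end{maintheorem}

In Section~\ref{sec:threefold} we let a group $G=\mathbb{Z}/8\mathbb{Z}\rtimes\mathbb{Z}/2\mathbb{Z}$ act on a smooth divisor $W\subset(\mathbb{P}^1)^4$ of type $(1,1,1,1)$. In Section~\ref{sec:main} we cut $W$ with an invariant divisor of type $(2,2,2,2)$ through one orbit of eight points, each fixed by an involution. The resulting surface $Y$ has nodes at these points and is otherwise smooth; Section~\ref{sec:nodal}. The surface $X$ is the minimal resolution of $Y/G$. Since $Y$ is simply connected, $\pi_1(X)$ is the quotient of $G$ by two conjugate involutions, which is $\mathbb{Z}/4\mathbb{Z}$; Section~\ref{sec:pi1}. Apart from textbook surface theory we use only the theorems of Bertini, Lefschetz and Armstrong. No deformation theory, classification result or computer calculation is needed.

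The ingredients have precedents. Neves--Pignatelli \cite{NPi} and Bini--Favale--Neves--Pignatelli \cite{BFNP} obtain surfaces with $p_g=0$ and $K^2=3$ as free quotients of complete intersections of the same type by groups of order $16$. Lowering $K^2$ by imposing nodes at fixed points is the device of Inoue's description of Burniat surfaces \cite{Ino}; see also \cite{BC}. Barlow \cite{Bar} used non-free actions on simply connected complete intersections to obtain small fundamental groups. The group $G$ occurs in Braun's list of free actions on divisors of type $(2,2,2,2)$ \cite{Bra}, and we claim no novelty for the action. What we add is the observation that $G$, unlike the groups used in \cite{NPi,BFNP}, has a non-central involution. A single orbit of nodes therefore lowers $K^2$ from $3$ to $2$ and the order of $\pi_1$ from $16$ to $4$.

\subsubsection*{Note}
A proposition in \S2.4 of the arXiv version of \cite{BFNP} asserts that $G$, called $M_{16}$ there, cannot act freely on a divisor of type $(2,2,2,2)$. The formula for $g^5$ in its proof omits three of the four components of $g$, and Section~\ref{sec:more} gives a counterexample to the assertion. We use no result of \cite{BFNP}.

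\section{A Fano threefold}\label{sec:threefold}

Let $P=(\mathbb{P}^1)^4$, with coordinates $t_1,\dots,t_4\in\mathbb{C}\cup\{\infty\}$, and let $H$ be the divisor class of type $(1,1,1,1)$. Then $K_P=-2H$ and $H^4=24$. We identify sections of $kH$ with polynomials of degree at most $k$ in each $t_j$. Put $m=t_1t_2t_3t_4$ and $\zeta=e^{\pi i/4}$, so that $\zeta^2=i$. Since $\zeta$ has degree $4$ over $\mathbb{Q}$, for every choice of signs
\begin{equation}\label{eq:signs}
\pm1\pm\zeta\pm\zeta^2\pm\zeta^3\neq0.
\end{equation}

\subsection{The group}

Define automorphisms of $P$ by
\[
g(t)=(t_2,\,t_3,\,t_4,\,-t_1),\qquad
\sigma(t)=\Bigl(\frac1{t_1},\,-\frac1{t_2},\,\frac1{t_3},\,-\frac1{t_4}\Bigr).
\]
They act on sections of $kH$ by $f\mapsto f(gt)$ and $f\mapsto m^kf(\sigma t)$. We have $g^4(t)=-t$, $\sigma^2=1$ and
\[
g\sigma(t)=\Bigl(-\frac1{t_2},\,\frac1{t_3},\,-\frac1{t_4},\,-\frac1{t_1}\Bigr)=-\sigma g(t).
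\]
Thus $\sigma g\sigma=g^5$. Moreover $\sigma\notin\langle g\rangle$, because $\sigma$ moves the origin. So $G=\langle g,\sigma\rangle$ has order $16$. Put $\tau=g^4\sigma=g\sigma g^{-1}$ and
\[
\Phi=\Fix(\sigma)\cup\Fix(\tau)=\{t_1^2=t_3^2=\epsilon,\ t_2^2=t_4^2=-\epsilon\mid\epsilon=\pm1\},
\]
where $\epsilon=1$ gives $\Fix(\sigma)$ and $\epsilon=-1$ gives $\Fix(\tau)$. Note that $m=\pm1$ on $\Phi$.

\begin{lemma}\label{lem:stab}
The group $G$ acts freely outside $\{0,\infty\}^4\cup\Phi$. The stabilizer of a point of $\Phi$ is $\langle\sigma\rangle$ or $\langle\tau\rangle$, and its generator acts on the tangent space as $-1$.
\end{lemma}

\begin{proof}
Since $(g^k\sigma)^2=g^{6k}$, the involutions of $G$ are $g^4$, $\sigma$ and $\tau$. Any other nontrivial element has its square in $\langle g\rangle\setminus\{1\}$, so one of its powers is $g^4$. The sets $\Fix(g^4)=\{0,\infty\}^4$, $\Fix(\sigma)$ and $\Fix(\tau)$ are pairwise disjoint. Finally, $t\mapsto\pm1/t$ has derivative $-1$ at its fixed points.
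\end{proof}

\subsection{An invariant divisor}

Let $W\in|H|$ be defined by $h=\ell+\ell'$, where
\begin{align*}
\ell&=t_1+\zeta t_2+\zeta^2t_3+\zeta^3t_4,\\
\ell'=m\,\ell(\sigma t)&=t_2t_3t_4-\zeta t_1t_3t_4+\zeta^2t_1t_2t_4-\zeta^3t_1t_2t_3.
\end{align*}
The action of $g$ multiplies both $\ell$ and $\ell'$ by $\zeta^{-1}$, and that of $\sigma$ interchanges them. Hence $W$ is $G$-invariant.

\begin{lemma}\label{lem:smooth}
The threefold $W$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $t\in\mathbb{C}^4$ is a singular point. Let $a_j$ and $b_j$ be the $j$-th terms of $\ell$ and $\ell'$, so that $a_jb_j=\zeta^{2(1-j)}m$. Then
\[
0=t_j\,\partial h/\partial t_j=a_j-b_j+\ell'\qquad(j=1,\dots,4).
\]
Summing gives $\ell+3\ell'=0$. Since also $\ell+\ell'=0$, we get $\ell=\ell'=0$ and $a_j=b_j$. Thus $a_j^2=\zeta^{2(1-j)}m$, so $a_j=\pm\zeta^{1-j}a_1$. Now $\sum a_j=\ell=0$ and \eqref{eq:signs} force $t=0$. But $dh=d\ell\neq0$ at the origin.

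So $W$ is smooth where no coordinate is $\infty$, and, by applying $\sigma$, where no coordinate is $0$. Every remaining point lies on a surface $\{t_j=0,\ t_k=\infty\}\cong\mathbb{P}^1\times\mathbb{P}^1$. There $h$ restricts to $\alpha+\beta xy$, where $x,y$ are the other two coordinates and $\alpha\beta\ne0$. This defines a smooth curve, so $W$ is smooth along it.
\end{proof}

By a \emph{coordinate line} we mean a curve in $P$ on which three of the $t_j$ are constant.

\begin{lemma}\label{lem:Sigma}
The set $\Sigma=W\cap\Phi$ consists of the eight points of $\Fix(\sigma)$ with $m=-1$ and the eight points of $\Fix(\tau)$ with $m=1$. Every coordinate line through a point of $\Phi$ meets $W$ transversally at a single point, which belongs to $\Sigma$.
\end{lemma}

\begin{proof}
We have $h=(1+m)\ell$ on $\Fix(\sigma)$ and $h=(1-m)\ell$ on $\Fix(\tau)$, and $\ell$ has no zero on $\Phi$ by \eqref{eq:signs}. This proves the first statement. Changing the sign of one coordinate preserves $\Fix(\sigma)$ and $\Fix(\tau)$ and changes the sign of $m$. Hence a coordinate line through a point of $\Phi$ contains a point of $\Sigma$ and a point outside $W$. The second statement follows because $H$ has degree $1$ on the line.
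\end{proof}

\section{Main construction}\label{sec:main}

Consider the following sections of $2H$:
\begin{gather*}
A=\prod_{j=1}^4(t_j^2+1),\qquad B=\prod_{j=1}^4(t_j^2-1),\qquad C=(t_1^2t_3^2-1)(t_2^2t_4^2-1),\\
D=(t_1t_2+i)^2(t_3t_4+i)^2+(t_2t_3+i)^2(t_1t_4-i)^2.
\end{gather*}
Each of them satisfies $f(gt)=f(t)=m^2f(\sigma t)$. This is immediate for $A$, $B$ and $C$. As for $D$, the map $g$ interchanges the two summands, while $\sigma$ sends each product $w=t_1t_2,\ t_3t_4,\ t_2t_3,\ t_1t_4$ to $-1/w$, and $w^2(-1/w\pm i)^2=-(w\pm i)^2$.

At each point of $\Phi$ the sections $A$, $B$, $C$ vanish to order two, and the four products $w$ take values $\pm i$. If $m=-1$, then $t_3t_4=t_1t_2$ and $t_1t_4=t_2t_3$, so the second summand of $D$ vanishes. If $m=1$, then $t_3t_4=-t_1t_2$ and $t_1t_4=-t_2t_3$, so the first one vanishes. Thus on $\Phi$
\begin{equation}\label{eq:D}
D=\begin{cases}(t_1t_2+i)^4&\text{if }m=-1,\\ (t_2t_3+i)^4&\text{if }m=1.\end{cases}
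\end{equation}
By Lemma~\ref{lem:Sigma}, the set
\[
N=\{p\in\Sigma\mid D(p)=0\}
\]
consists of four fixed points of $\sigma$ and four fixed points of $\tau$. It is $G$-invariant, so it is a single orbit by Lemma~\ref{lem:stab}. Both summands of $D$ are squares that vanish on $N$. Hence all of $A,B,C,D$ vanish to order at least two at the points of $N$.

Let $f$ be a general linear combination of $A,B,C,D$, and set
\[
Y=\{h=f=0\}\subset P.
\]
This surface is $G$-invariant. We prove the following in Section~\ref{sec:nodal}.

\begin{proposition}\label{prop:nodal}
\textup{(a)} The sections $A,B,C$ have only finitely many common zeros on $W$.

\textup{(b)} The surface $Y$ has an ordinary node at each point of $N$. The complement $Y\setminus N$ is smooth, and $G$ acts freely on it.
\end{proposition}

Let $Z\to Y$ be the blow-up of the eight nodes, and let $E$ be the sum of the eight exceptional $(-2)$-curves. The action of $G$ lifts to $Z$ and is free outside $E$. The involution fixing $p\in N$ acts on $T_pW$ as $-1$, so it fixes the exceptional conic in $\mathbb{P}(T_pW)$ pointwise. It therefore acts on $Z$ as a reflection along this curve. Consequently
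\[
X=Z/G
\]
is a smooth projective surface, and the quotient map $\varphi\colon Z\to X$ has degree $16$ and ramification divisor $E$.

\begin{theorem}\label{thm:X}
The surface $X$ is minimal of general type, with $p_g=0$, $K^2=2$ and $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$.
\end{theorem}

\begin{proof}
We show in Proposition~\ref{prop:pi1} that $Z$ is connected and that $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$. In particular $q(X)=0$.

We write $H$ also for its pull-back to $Z$. Adjunction gives $K_Y=H|_Y$, and the resolution of a node is crepant, so $K_Z=H$ and $K_Z^2=2\cdot24=48$. Therefore
\[
\varphi^*K_X=H-E,\qquad K_X^2=\frac{48-16}{16}=2.
\]

Since $A,B,C$ vanish to order two on $N$, they induce sections of $2(H-E)$ on $Z$. These have finitely many common zeros outside $E$ by Proposition~\ref{prop:nodal}(a). So $H-E$ has nonnegative degree on every irreducible curve not contained in $E$, and it has degree $2$ on each component of $E$. Hence $K_X$ is nef. As $K_X^2>0$, the surface $X$ is minimal of general type.

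It remains to find $p_g$. Nodes are rational singularities and $\chi(\mathcal{O}_P(kH))=(k+1)^4$, so the Koszul complex of $(h,f)$ gives
\[
\chi(\mathcal{O}_Z)=\chi(\mathcal{O}_P)-\chi(\mathcal{O}_P(-H))-\chi(\mathcal{O}_P(-2H))+\chi(\mathcal{O}_P(-3H))=16.
\]
By Noether's formula the Euler number of $Z$ is $12\cdot16-48=144$. The action is free outside the eight spheres of $E$, and $\varphi(E)$ is one sphere. So the Euler number of $X$ is $(144-16)/16+2=10$, and $\chi(\mathcal{O}_X)=(2+10)/12=1$. Since $q(X)=0$, we get $p_g(X)=0$.
\end{proof}

The theorem of the introduction follows, because $H_1$ is the abelianization of $\pi_1$ and $\pi_1^{\mathrm{alg}}$ is its profinite completion.

\section{Existence of the nodal surface}\label{sec:nodal}

\begin{proof}[Proof of Proposition~\ref{prop:nodal}]
(a) Let $p=(t_1,\dots,t_4)\in W$ be a common zero of $A,B,C$. Then some $t_j^2$ equals $-1$, some $t_k^2$ equals $1$, and $t_3=\pm1/t_1$ or $t_4=\pm1/t_2$. After applying $g$ if necessary, we may assume that $t_3=\pm1/t_1$.

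\emph{Case 1: $t_1^4=1$.} Then $t_1^2=t_3^2=\epsilon$ with $\epsilon=\pm1$, and one of $t_2^2,t_4^2$ equals $-\epsilon$. So $p$ lies on a coordinate line through a point of $\Phi$, and $p\in\Sigma$ by Lemma~\ref{lem:Sigma}.

\emph{Case 2: $t_1^4\neq1$.} Then $t_3^4\ne1$, so $\{t_2^2,t_4^2\}=\{1,-1\}$. Thus $p$ lies on one of finitely many irreducible curves on which $t_2$, $t_4$ and $t_1t_3=\pm1$ are constant. On such a curve
\[
h=(1+it_2t_4)\,t_1+(i+t_2t_4)\,t_3+\text{constant}.
\]
The two coefficients cannot both be zero, so $h$ does not vanish identically on the curve. Hence there are finitely many such points $p$.

(b) The section $A$ has no zero in $\{0,\infty\}^4$, and $D$ has no zero in $\Sigma\setminus N$. So $Y$ avoids these finite sets, and $G$ acts freely on $Y\setminus N$ by Lemma~\ref{lem:stab}.

By Bertini's theorem and Lemma~\ref{lem:smooth}, $Y$ is smooth away from the finitely many points found in (a). At each of these points the desired property is an open condition on $f$, so it suffices to check it for one $f$, which may depend on the point.

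In Case 2, the divisors $A=0$ and $B=0$ coincide near $p$ with $t_2=\text{constant}$ and $t_4=\text{constant}$, in some order. Thus $dA$ and $dB$ are linearly independent at $p$, and one of them is nonzero on the hyperplane $T_pW\subset T_pP$. So a general $Y$ either misses $p$ or is smooth there.

In Case 1 we need only consider $p\in N$. Every $f$ vanishes to order at least two at $p$, and $Y$ has an ordinary node at $p$ exactly when the quadratic part of $f$ is nondegenerate on $T_pW$. By Lemma~\ref{lem:Sigma} no coordinate line is tangent to $W$ at $p$. We may therefore take nonzero multiples $v_j$ of $t_j-t_j(p)$ as local coordinates, chosen so that $T_pW=\{\sum v_j=0\}$. The quadratic parts of $A$ and $B$ are nonzero multiples of $v_1v_3$ and $v_2v_4$, in some order. Hence a suitable combination of $A$ and $B$ has quadratic part $v_1v_3+v_2v_4$. For this nondegenerate form on $T_pP$, the orthogonal complement of $T_pW$ is spanned by $(1,1,1,1)\notin T_pW$. So the form is nondegenerate on $T_pW$.
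\end{proof}

\section{Proof of $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$}\label{sec:pi1}

We use two classical theorems.

\begin{theorem}[Lefschetz; {\cite[Theorem~7.4]{Mil}}]\label{thm:Lef}
Let $M$ be a smooth connected complex projective variety of dimension at least $3$, and let $M'$ be a hyperplane section, possibly singular. Then $M'$ is connected and $\pi_1(M')\to\pi_1(M)$ is an isomorphism.
\end{theorem}

\begin{theorem}[Armstrong \cite{Arm}]\label{thm:Arm}
Let a finite group $G$ act faithfully on a connected, simply connected manifold $M$, and let $G_0$ be the subgroup generated by the elements that have a fixed point. Then $\pi_1(M/G)\cong G/G_0$.
\end{theorem}

\begin{proposition}\label{prop:pi1}
The surface $Z$ is connected and simply connected, and $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$.
\end{proposition}

\begin{proof}
The classes $H$ and $2H$ are very ample, and $W$ is smooth. Applying Theorem~\ref{thm:Lef} to $W\subset P$ and then to $Y\subset W$, we see that $Y$ is connected and simply connected. Resolving a node replaces the cone over $\mathbb{RP}^3$ by a disk bundle over $S^2$ with the same boundary. Both are simply connected, so $Z$ is connected and, by van Kampen's theorem, simply connected.

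By Lemma~\ref{lem:stab} and Proposition~\ref{prop:nodal}(b), the nontrivial elements of $G$ with a fixed point on $Z$ are $\sigma$ and $\tau=g^4\sigma$. They generate $G_0=\{1,\sigma,\tau,g^4\}$. The quotient $G/G_0$ has order $4$ and is generated by the class of $g$. Theorem~\ref{thm:Arm} gives $\pi_1(X)=\mathbb{Z}/4\mathbb{Z}$.
\end{proof}

\section{A related example}\label{sec:more}

This section is not needed for the main theorem. Let $\overline{D}$ be obtained from $D$ by conjugating its coefficients. It is $G$-invariant, because $g$ and $\sigma$ are defined over $\mathbb{R}$. By \eqref{eq:D} and its analogue for $\overline{D}$, we have $D+\overline{D}=16$ on $\Phi$. Hence a general linear combination of $A$, $B$, $C$ and $D+\overline{D}$ defines a divisor of type $(2,2,2,2)$ on which $G$ acts freely. This is the counterexample mentioned in the introduction.

The divisor avoids $\Sigma$, so by the argument of Section~\ref{sec:nodal} it cuts out a smooth surface on $W$. That surface is simply connected, and has ample canonical class, $K^2=48$ and $\chi=16$. Its quotient by $G$ is therefore a minimal surface of general type with $p_g=0$, $K^2=3$ and $\pi_1=G$.

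\end{document}
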